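\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CM}{\mathsf{M}}
\newcommand{\CF}{\mathsf{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Branched cyclic covers of prime power degree and finite type invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kricker showed that clasper moves with many loops change the branched cyclic
covers of a knot only deep in the Goussarov--Habiro filtration. We show that if
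the degree $p$ of the cover is a power of a prime $\ell$, then modulo $\ell^r$
this holds for clasper moves of any shape and high degree. If two knots are
$n$-equivalent with $n\geq\varphi(p)(r+170s)$, their covers have the same
linking form, and their total signatures agree, then all finite type invariants
of the covers of degree less than $s$ agree modulo $\ell^r$. The coefficient of
$r$ is optimal, the term linear in $s$ is needed, and no such theorem holds when
$p$ is not a power of $\ell$.

In a second part we show that modulo $\ell^r$ the primitive LMO invariants of the
cover, corrected by the signature, are Vassiliev invariants of the knot of order
$\varphi(p)r+O(1)$. We also answer a realisation question of Kricker.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\CM$ for the free abelian group on the closed connected oriented
three-manifolds, and $\CM\supset\CF_1\supset\CF_2\supset\cdots$ for its
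Goussarov--Habiro filtration. An oriented knot $K$ in an integral homology
three-sphere and an integer $p\geq2$ determine the $p$-fold branched cyclic cover
$\Sigma^p_K$. We ask how deep $\Sigma^p_{K'}-\Sigma^p_K$ lies in the filtration
when $K$ and $K'$ are close in the sense of Vassiliev theory.

The main theorem of Kricker's paper \cite{Kr} gives an answer when the knots
differ by surgery on a complete graph Y-link. The depth obtained there depends
only on the number of loops of the graph. Kricker also showed that no non-trivial
rational invariant of $\Sigma^p_K$ coming from the LMO invariant is a Vassiliev
invariant of $K$.

Part 1 shows that the picture changes when $p$ is a power of a prime $\ell$ and
coefficients are reduced modulo $\ell^r$. The Vassiliev degree of a move then
forces depth by itself, even if the graph has no loops. The main result is
Theorem \ref{main}, and Theorem \ref{sharp} shows how close it is to best
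possible. Corollary \ref{complete} is the resulting improvement of Kricker's
theorem for his own moves.

Part 2 treats the LMO invariant, for which no hypothesis on the covers is needed,
and settles a question left open in \cite{Kr} (Theorem \ref{realise}). Here is
one consequence. Let $\lambda$ be the Casson--Walker invariant, normalised to
extend Casson's, let $\sigma_p(K)=\sum_{\omega^p=1}\sigma_\omega(K)$ be the total
signature, and let $\varphi$ be Euler's function.

\begin{corollary}\label{casson}
Let $p$ be a power of the prime $\ell$. The class of
$\lambda(\Sigma^p_K)-\sigma_p(K)/8$ in $\Q/\ell^r\Z_{(\ell)}$ is a Vassiliev
invariant of knots in $S^3$. Its order is $\varphi(p)r+O(1)$ as $r\to\infty$.
\end{corollary}

The closest earlier work is as follows. Mullins \cite{Mul} expressed
$\lambda(\Sigma^2_K)$ through the signature and the Jones polynomial.
Garoufalidis and Rozansky \cite{GR} extended Kricker's moves to all claspers with
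null-homologous leaves; these lift to every cyclic cover, and the depth they give
is again the loop degree. Garoufalidis and Kricker \cite{GK} computed the LMO
invariant of $\Sigma^p_K$ from the signature and the rational lift of the
Kontsevich integral, and our signature correction is theirs. Audoux and Moussard
\cite{AM} studied the universality of that lift. The formula of \cite{GK} is over
$\Q$ and does not see invariants with torsion values, and we have not found the
$\ell$-adic statements of this paper in the literature.

Our proof passes through congruence of three-manifolds, which Lackenby \cite{Lac}
introduced and which he and Gilmer \cite{Gil} related to quantum invariants. It
also uses the link between finite type invariants and the lower central series of
braid and Torelli groups \cite{Sta,Hab,HM}. For a different approach to
invariants of $\Z/\ell$-homology spheres, and an obstruction to extending
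Casson's invariant modulo $\ell$, see Pitsch and Riba \cite{PR}.

The appendix lists the facts about finite type invariants that we quote. They are
referred to as (A1)--(A5).

\section{Part 1: Arbitrary clasper moves and branched cyclic covers}

A connected graph Y-link on a knot is modelled on a connected uni-trivalent graph
whose legs end on the knot. Its \emph{degree} is half the number of vertices. Its
\emph{surplus} is the number of trivalent vertices less the number of legs. It is
\emph{complete} if its legs are attached to distinct trivalent vertices. The main
theorem of \cite{Kr} says that if $L$ is complete of surplus $s\geq2$, then
\begin{equation}\label{kricker}
\Sigma^p_{K^L}-\Sigma^p_K\in\CF_s\qquad\text{for every }p.
\end{equation}

Two knots in the same homology sphere are \emph{$n$-equivalent} if they are
related by Habiro's $C_{n+1}$-moves. Surgery on any connected graph Y-link of
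degree greater than $n$ with at least one leg is an $n$-equivalence. In $S^3$,
two knots are $n$-equivalent exactly when their Vassiliev invariants of order at
most $n$ agree (A4).

Throughout, $\ell$ is a prime, $\ord$ is the $\ell$-adic valuation, and $k,r,s$
are positive integers.

\begin{theorem}[Main theorem]\label{main}
Let $p=\ell^k$, and let $K$ and $K'$ be $n$-equivalent knots in an integral
homology three-sphere, where
\[
n\geq\varphi(p)\,(r+170s).
\]
Suppose that $\Sigma^p_K$ and $\Sigma^p_{K'}$ have isomorphic linking forms, and
that $\sigma_p(K)\equiv\sigma_p(K')$ modulo $\ell^{r+s+2}$. Then
\[
\Sigma^p_{K'}-\Sigma^p_K\in\CF_s+\ell^r\CF_1 .
\]
\end{theorem}

Thus the two covers agree on every finite type invariant of degree less than $s$
with values in an abelian group killed by $\ell^r$. Both suppositions hold when
the knots are S-equivalent. In particular they hold for Kricker's moves, and
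(\ref{kricker}) improves as follows.

\begin{corollary}\label{complete}
Let $p=\ell^k$ and $s'>s\geq2$, and let $K$ be a knot. There is a constant $c$,
depending only on $\ell$, $s$ and the linking form of $\Sigma^p_K$, with the
following property. If $L$ is a complete graph Y-link on $K$ of surplus $s$ with
at least $\varphi(p)(r+170s'+c)$ legs, then
\[
\Sigma^p_{K^L}-\Sigma^p_K\in\ell^r\CF_s+\CF_{s'} .
\]
\end{corollary}

Each hypothesis of the main theorem is needed, and its bound has the right form.

\begin{theorem}[Main theorem, part 2]\label{sharp}
Let $s\geq3$.
\begin{enumerate}
\item Let $p=\ell^k$, and let $K$ and $K'$ be $n$-equivalent with
$n\geq\varphi(p)r$. If $\Sigma^p_{K'}-\Sigma^p_K\in\CF_s+\ell^r\CM$, then the
covers have isomorphic linking forms and $\ord(\sigma_p(K')-\sigma_p(K))\geq r-c$,
where $c$ is an absolute constant.
\item Let $p=\ell^k$ and $r\geq s+k+3$. For some
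$n\geq\varphi(p)(r+\frac s2-k-4)$ there is a knot $K'\subset S^3$, both
$n$-equivalent and S-equivalent to the unknot, with
$\Sigma^p_{K'}-S^3\notin\CF_s+\ell^r\CM$.
\item Suppose that $p$ is not a power of $\ell$ and that $\ell^r\nmid2p$. Then
such a knot $K'$ exists for every $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
Give $\CM$ the topology in which the subgroups $\CF_s+\ell^r\CM$ are basic
neighbourhoods of $0$. Let $p=\ell^k$, and for each $n$ let $K_n$ be
$n$-equivalent to $K$. By the two theorems, $\Sigma^p_{K_n}\to\Sigma^p_K$ if and
only if the linking forms eventually agree and $\sigma_p(K_n)\to\sigma_p(K)$ in
$\Z_\ell$. We do not determine the best constant in place of $170$.
\end{remark}

The main theorem follows from two lemmas. For a link $J\subset S^3$ with integer
framing $f$, let $S^3_{J,f}$ be the result of surgery and $\sigma(J,f)$ the
signature of the linking matrix. The first lemma says that, up to
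$Y_s$-equivalence, the covers are congruent in Lackenby's sense. It assumes
nothing about their homology or the signatures.

\begin{lemma}\label{lifting}
Let $p=\ell^k$ and $R\geq1$, and let $K$ and $K'$ be $n$-equivalent with
$n\geq\varphi(p)(R+150s)$. There is a link $J\subset S^3$ with two framings
$f\equiv f'\pmod{\ell^R}$ such that $S^3_{J,f}\cong\Sigma^p_K$, the manifold
$S^3_{J,f'}$ is $Y_s$-equivalent to $\Sigma^p_{K'}$, and
\[
\sigma(J,f')-\sigma(J,f)=\sigma_p(K')-\sigma_p(K).
\]
\end{lemma}

The second lemma concerns three-manifolds alone.

\begin{lemma}\label{framing}
Let $f\equiv f'\pmod{\ell^{r+20s}}$ be framings of a link $J\subset S^3$. Suppose
that $S^3_{J,f}$ and $S^3_{J,f'}$ are $\Z/\ell$-homology spheres with isomorphic
linking forms, and that $\sigma(J,f)\equiv\sigma(J,f')$ modulo $\ell^{r+s+2}$.
Then
\[
S^3_{J,f'}-S^3_{J,f}\in\CF_s+\ell^r\CF_1 .
\]
\end{lemma}

\begin{example}
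The mechanism is visible in Mullins' formula, by which
$\lambda(\Sigma^2_K)-\sigma_2(K)/8$ is a constant multiple of $V_K'(-1)/V_K(-1)$.
Expand the Jones polynomial as $V_K(t)=\sum v_i(K)(t-1)^i$. Each $v_i$ is an
integer Vassiliev invariant of order at most $i$, and the series converges
$2$-adically at $t=-1$. So modulo $2^r$ only the $v_i$ with $i\leq r+O(1)$
matter. In general, a primitive $p$th root of unity $\omega$ is $\ell$-adically
close to $1$ exactly when $p$ is a power of $\ell$, and then
$\ord(\omega-1)=1/\varphi(p)$.
\end{example}

\subsection{Branched cyclic covers}

A \emph{surgery presentation} of a knot $K$ in a homology sphere $M$ is a framed
link $L$ in the complement of the unknot $U\subset S^3$ such that each component
of $L$ has linking number zero with $U$, and surgery on $L$ turns $(S^3,U)$ into
$(M,K)$. Every knot has one. The preimage $\widetilde L$ of $L$ in
$\Sigma^p_U=S^3$ is a framed link which presents $\Sigma^p_K$, and by
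\cite[Section 2.2]{GK}
\begin{equation}\label{signature}
\sigma_p(K)=\sigma(\widetilde L)-p\,\sigma(L).
\end{equation}
We follow the sign conventions of \cite{GK}. It is classical that $\Sigma^p_K$ is
a $\Z/\ell$-homology sphere when $p$ is a power of $\ell$.

\subsection{Proof of Theorem \ref{main} and Corollary \ref{complete}}

Apply Lemma \ref{lifting} with $R=r+20s$. The manifold $S^3_{J,f'}$ has the
linking form of $\Sigma^p_{K'}$ and differs from it by an element of $\CF_s$.
Lemma \ref{framing} now gives the theorem.

For the corollary, let $\CM'$ be the summand of $\CM$ spanned by the manifolds
with the linking form of $\Sigma^p_K$. The image of $\CM'$ in $\CM/\CF_s$ is
finitely generated (A1). Let $\ell^c$ be the exponent of its $\ell$-primary
torsion. If $L$ has $j\geq1$ legs, then its degree exceeds $j$, so $K^L$ is
$j$-equivalent to $K$. It is also S-equivalent to $K$ (A5). The theorem gives
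\[
\Sigma^p_{K^L}-\Sigma^p_K\in\ell^{r+c}y+\CF_{s'}
\]
for some $y$, and by projecting we may take $y\in\CM'$. By (\ref{kricker}) we have
$\ell^{r+c}y\in\CF_s$. Hence $\ell^cy\in\CF_s$. \qed

\section{Proofs of the two lemmas}

We write $\gamma_iG$ for the lower central series of a group $G$, and $G^q$ for
the subgroup generated by its $q$th powers. Mapping classes fix the boundary
pointwise, $T_a$ is the Dehn twist about a curve $a$, and $\CI$ is the Torelli
group.

\subsection{Nilpotent groups}

All the bounds in this subsection are independent of the number of generators.
This matters because we have no control over the size of a surgery presentation.

\begin{lemma}\label{powers}
Let $G$ be a group with $\gamma_mG=1$.
\begin{enumerate}
\item Let $N$ be a normal subgroup of exponent dividing $\ell^j$, and let
$e=\ell^{j+b}$, where $\ell^b\geq m$. Then $(uv)^e=u^ev^e$ whenever $[u,v]\in N$.
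Moreover $u^e$ centralises $N$ for every $u\in G$.
\item If $G$ is generated by elements of order dividing $\ell^j$, then its
exponent divides $\ell^{j+m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hall--Petresco formula reads $u^ev^e=(uv)^e\prod_{h\geq2}c_h^{\binom eh}$,
with $c_h\in\gamma_h\langle u,v\rangle$. Also $\ord\binom eh\geq\ord e-\ord h$.

(1) Each $c_h$ lies in $N$, and only those with $h<m$ can be non-trivial. For
these, $\ell^j$ divides $\binom eh$. This gives the first claim. For $x\in N$,
take $v=u^{-1}x^{-1}ux\in N$ to obtain $x^{-1}u^ex=u^e$.

(2) We show by downward induction on $i$ that the exponent of $\gamma_iG$ divides
$e=\ell^{j+m-i}$. Let $u\in G$ and $v\in\gamma_iG$. Then $c_h\in\gamma_{i+h-1}G$
and $\ord h\leq h-1$, so $c_h^{\binom eh}=1$ by induction. Thus $(uv)^e=u^ev^e$,
and it suffices to check that the $e$th powers of generators of $\gamma_iG$ are
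trivial. For $i=1$ this is given. For $i>1$, the group is generated by
$\gamma_{i+1}G$ and the elements $v=x^{-1}y^{-1}xy$, where $x$ is one of the given
generators and $y\in\gamma_{i-1}G$. As $xv$ is conjugate to $x$, we have
$1=(xv)^e=v^e$.
\end{proof}

The next lemma is the source of the factor $\varphi(p)$. It is related to the
results of Baumslag and Shield on nilpotent wreath products \cite{Bau,Shi}.

\begin{lemma}\label{free}
Let $p=\ell^k$, let $\Phi$ be a free group of finite rank, and let $\Phi_0$ be the
kernel of a surjection $\Phi\to\Z/p$. If $n\geq\varphi(p)(j+2m+1)$, then
\[
\gamma_n\Phi\subset\Phi_0^{\ell^j}\,\gamma_m\Phi_0 .
\]
\end{lemma}

\begin{proof}
Let $I$ and $I_0$ be the augmentation ideals of $\Z\Phi$ and $\Z\Phi_0$, and let
$t\in\Phi$ map to $1\in\Z/p$. Right multiplication on the $\Z\Phi_0$-basis
$1,t,\dots,t^{p-1}$ of $\Z\Phi$ gives a ring homomorphism
$\rho:\Z\Phi\to M_p(\Z\Phi_0)$. If $C$ is the cyclic permutation matrix, then
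\[
\rho(I)\subset(C-1)\Z[C]+M_p(I_0).
\]
Weisman's congruence \cite{Wei} says that each entry of $(C-1)^u$ has valuation at
least $\lfloor(u-\ell^{k-1})/\varphi(p)\rfloor$. This is at least
$(u-p+1)/\varphi(p)$.

Let $w\in\gamma_n\Phi$, so that $w\in\Phi_0$ and $w-1\in I^n$. Modulo
$M_p(I_0^m)$, the matrix $\rho(w-1)$ is a sum of products of $n$ factors, of which
some number $d<m$ lie in $M_p(I_0)$ and the rest lie in $(C-1)\Z[C]$. The latter
form $d+1$ runs, possibly empty, of total length $n-d$. Since $p\leq2\varphi(p)$,
such a product is divisible by a power of $\ell$ with exponent at least
\[
\frac{n-d-(d+1)(p-1)}{\varphi(p)}\geq\frac{n-mp}{\varphi(p)}\geq j+1 .
\]
The first diagonal entry of $\rho(w-1)$ is $w-1$. Hence $w=1+\ell^{j+1}z$ in
$\Z\Phi_0/I_0^m$, for some $z\in I_0/I_0^m$.

This ring is a truncated free associative ring. Consider the finite sum
\[
y=\sum_i\binom{\ell^{-j}}{i}\ell^{(j+1)i}z^i .
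\]
Its coefficients are integers: they lie in $\Z[1/\ell]$ and have valuation at
least $i-\ord(i!)\geq0$. Also $y^{\ell^j}=w$.

By the theorem of Magnus and Witt, the image of $\Phi_0$ in the nilpotent group
$1+I_0/I_0^m$ is $\Phi_0/\gamma_m\Phi_0$. It remains to see that this image
contains $y$. The elements having a positive power in the image form a subgroup.
If such an element is congruent to $1$ modulo $I_0^i$, then a multiple of its term
of degree $i$ is a Lie element. That term is then itself a Lie element, because
the free Lie ring is a direct summand of the free associative ring. So it can be
removed by multiplying by an element of $\gamma_i\Phi_0$. Induction on $i$
finishes the proof.
\end{proof}

Say that a group \emph{stabilises} a chain of subgroups if it preserves the chain
and acts trivially on the successive quotients.

\begin{lemma}\label{unipotent}
Let $S$ be a surface of genus at least $3$ with one boundary component. If a
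subgroup $G\subset\Mod(S)$ stabilises a chain
$H_1(S)=H^0\supset H^1\supset\dots\supset H^4=0$, then
$\gamma_{50s}G\subset\gamma_s\CI$.
\end{lemma}

\begin{proof}
We may assume that $\CI\subset G$. The hypothesis gives $\gamma_4G\subset\CI$,
which settles the case $s=1$. Put $H=H_1(S)$. By Johnson's theorem \cite{Joh},
$\CI/\gamma_2\CI$ has a $\Mod(S)$-invariant filtration with quotients
$\Lambda^3H$, $\Lambda^2(H/2)$, $H/2$ and $\Z/2$. These are quotients of
$H^{\otimes i}$ for $i=3,2,1,0$, and $G$ stabilises a chain of length $3i+1$ in
$H^{\otimes i}$. So $G$ stabilises a chain of length $22$ in $\CI/\gamma_2\CI$,
and $G/\gamma_2\CI$ has class at most $25$.

Stewart's theorem \cite{Ste} states that if a normal subgroup $N$ of a group has
class $c$, and the quotient by $\gamma_2N$ has class $d$, then the group has class
at most $cd+(c-1)(d-1)$. Hence $G/\gamma_s\CI$ has class at most
$25(s-1)+24(s-2)<50s$.
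\end{proof}

\subsection{Proof of Lemma \ref{lifting}}

Put $m=50s$ and $q=\ell^R$.

\medskip\noindent\emph{Step 1: twists along arcs.}
By (A4), $K'$ arises from $K$ by a sequence of insertions of elements of
$\gamma_{n+1}P_h$, where $P_h$ is the pure braid group. Each insertion is made in
a cylinder $D\times[0,1]$ which the knot meets in $h$ vertical strands. Both
before and after the insertion, the cylinder is a regular neighbourhood of a tree
with its ends on the knot. By general position we may therefore make the
cylinders disjoint from one another, and from the surgery tori of a surgery
presentation $L_0$ of $K$. We then regard them as cylinders in $S^3-L_0$ meeting
$U$.

For a simple arc $\alpha\subset D$ joining two punctures, let $T_\alpha\in P_h$ be
the full twist along $\alpha$. These twists generate $P_h$ and are permuted by
conjugation. So $\gamma_{n+1}P_h$ is generated by the elements
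\[
\beta T_\alpha\beta^{-1}T_\alpha^{-1}=T_{\beta(\alpha)}T_\alpha^{-1},
\qquad\beta\in\gamma_nP_h .
\]
After slicing the cylinders, $K'$ is obtained from $K$ by inserting twists
$T_{\beta(\alpha)}^{\pm1}$ and $T_\alpha^{\mp1}$ in pairs of adjacent cylinders.
If each $\beta(\alpha)$ is replaced by $\alpha$, the result is $K$.

\medskip\noindent\emph{Step 2: transferring the change to the surgery link.}
Remove small discs around the punctures to get $D^\circ\subset D$, and put
$\Phi=\pi_1D^\circ$. We view $\alpha$ as an arc in $D^\circ$, and $\beta$ as an
element of $\gamma_n\Mod(D^\circ)$.

Inserting $T_\alpha^{\pm1}$ is a crossing change. It takes place in a dumbbell,
made of small balls on the two strands and a thin tube along $\alpha$. It is
effected by $\pm1$-surgery on an unknot in the dumbbell having linking number zero
with $U$. The same model dumbbell and unknot serve for $\beta(\alpha)$.

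Because $\alpha$ is simple, a vertical shear tilts the dumbbell so that its tube
rises monotonically, and this shear preserves the strands. The tube is then the
track of a small horizontal disc $\Delta$ which moves along $\alpha$ and turns
with the tangent vector. The same holds for $\beta(\alpha)$. In fact any path with
the same endpoints in the unit tangent bundle $D^\circ\times S^1$ defines such a
tube, and homotopic paths give dumbbells that are isotopic by an isotopy
preserving $U$.

The group $G=\Mod(D^\circ)$ acts on $\pi=\pi_1(D^\circ\times S^1)=\Phi\times\Z$.
It acts trivially on the abelianisation, which is generated by loops lying over
the boundary. Hence $\gamma_n(\pi\rtimes G)=\gamma_n\pi\rtimes\gamma_nG$, by
\cite{FR}. Regard $\alpha$ as a path in the unit tangent bundle. Then
$g\mapsto(\alpha\, g(\alpha)^{-1},g)$ is a homomorphism $G\to\pi\rtimes G$. It
follows that $\beta(\alpha)$ is homotopic to $w\alpha$ for a loop
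$w\in\gamma_n\pi=\gamma_n\Phi$.

Adding the crossing circles to $L_0$, we obtain surgery presentations $L$ of $K$
and $L'$ of $K'$ which differ only in some disjoint horizontal slabs
$D\times[a,b]$. In each slab, $L$ consists of vertical strands inside a tube
$\Delta\times[a,b]$, and $L'$ is obtained by pushing $\Delta$ around a loop
$w\in\gamma_n\Phi$. If $U$ is forgotten, then $L$ and $L'$ are isotopic framed
links. So (\ref{signature}) gives
\begin{equation}\label{sigdiff}
\sigma(\widetilde{L}')-\sigma(\widetilde L)=\sigma_p(K')-\sigma_p(K).
\end{equation}

\medskip\noindent\emph{Step 3: lifting.}
The preimage of a slab is $\widetilde D\times[a,b]$, where $\widetilde D$ is a
connected $p$-fold branched cover of $D$. Let $S$ be $\widetilde D$ with the
interiors of the $p$ lifts of $\Delta$ removed, and let
\[
\CP=\ker\bigl(\Mod(S)\to\Mod(\widetilde D)\bigr).
\]
This is the framed pure braid group of $p$ discs in $\widetilde D$. Inserting such
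a braid amounts to cutting the link exterior along $S$ and regluing.

Let $\Phi_0$ be the kernel of the surjection $\Phi\to\Z/p$ given by linking number
with $U$. Pushing $\Delta$ around a loop in $\Phi_0$ lifts to an element of $\CP$,
and this defines a homomorphism $\Phi_0\to\CP$. The link $\widetilde L'$ is
obtained from $\widetilde L$ by inserting the image $\widetilde w$ of $w$ in each
slab. Lemma \ref{free}, with $j=R+m-1$, gives
$\widetilde w\in\CP^{\ell^{R+m-1}}\gamma_m\CP$.

Let $X$ be the set of elements $T_aT_{a'}^{-1}$, where $a$ and $a'$ are disjoint
simple closed curves in $S$ which are isotopic in $\widetilde D$. By the Birman
exact sequence \cite{FM}, $X$ generates $\CP$. It is closed under inversion and
conjugation. Apply Lemma \ref{powers}(2) to the quotient of $\CP$ by
$\gamma_m\CP$ and the $q$th powers of the elements of $X$. We get
\[
\widetilde w=x_1^q\cdots x_u^q\,\psi,\qquad x_i\in X,\quad\psi\in\gamma_m\CP .
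\]
Let $L''$ be obtained from $\widetilde L$ by inserting only $x_1^q\cdots x_u^q$ in
each slab.

Enlarge $S$ to a surface $S'$ in the link exterior with one boundary component and
genus at least $3$. For example, take the boundary of a regular neighbourhood of
$S$, add trivial handles away from $S$, and remove a disc. The group $\CP$
stabilises the chain formed by $H_1(S')$, the image of $H_1(S)$, the span of the
boundaries of the lifts of $\Delta$, and $0$. By Lemma \ref{unipotent}, $\psi$
lies in $\gamma_s\CI(S')$. By (A2), $L''$ and $\widetilde L'$ have the same
linking matrix, and surgery on $L''$ gives a manifold $Y_s$-equivalent to
$\Sigma^p_{K'}$.

\medskip\noindent\emph{Step 4: from twists to framings.}
Place the curves $a,a'$ of the factors $x_i$ at successive levels of their slab.
For an integer $\tau$, regluing by $T_a^\tau$ is the same as surgery on $a$, with
its surface framing, and on a meridian of $a$ with framing $\pm\tau$. Let $J_0$
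consist of all the curves $a,a'$ and their meridians, and let
$J=\widetilde L\cup J_0$. Let $f_\tau$ be the framing which inserts
$x_1^\tau\cdots x_u^\tau$ in each slab. Then $f_0\equiv f_q\pmod q$. The framing
$f_0$ presents $\Sigma^p_K$, and $f_q$ presents the result of surgery on $L''$.

Let $Q_\tau$ be the linking matrix of $J_0$. For every integer $\tau$, surgery on
$J_0$ alone returns $S^3$, since the $x_i$ are trivial in $\Mod(\widetilde D)$. So
the polynomial $\det Q_\tau$ takes only the values $\pm1$ on $\Z$ and is constant.
Hence $\sigma(Q_\tau)$ is independent of the real parameter $\tau$. The Schur
complement of $Q_\tau$ in the linking matrix of $J$ is the linking matrix of
$\widetilde L$ for $\tau=0$, and that of $L''$ for $\tau=q$. Therefore
\[
\sigma(J,f_q)-\sigma(J,f_0)=\sigma(L'')-\sigma(\widetilde L),
\]
and (\ref{sigdiff}) completes the proof. \qed

\subsection{Surgery presentations as mapping classes}\label{mapping}

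Put $m=50s$ and $b=6s$, so that $\ell^b\geq m$. Connected sum makes $\CM$ a ring,
and we write $\approx$ for congruence modulo the ideal $\CF_s+\ell^r\CF_1$. If $Y$
is an integral homology sphere, then $(Y-S^3)^i\in\CF_i$. So $Y$ is invertible
modulo this ideal, and the binomial theorem gives
\begin{equation}\label{sum}
\#^NY\approx S^3\qquad\text{whenever }\ell^{r+s-1}\mid N .
\end{equation}

Let $D_g$ be a disc with $g$ holes, let $V=D_g\times[0,1]$, and let $S_g$ be
$\partial V$ minus a disc in the outer side wall. Write $H_1(S_g)=A\oplus B$,
where $A$ is the kernel of the map to $H_1(V)$ and $B$ is spanned by the curves
$b_1,\dots,b_g$ around the holes of $D_g\times1$. For $x\in\Mod(S_g)$ put
$M(x)=V\cup_x(-V)$. By (A2), the class of $M(x)$ modulo $\CF_s$ depends only on
the class of $x$ modulo $\gamma_s\CI$.

Let $\CN_g\subset\Mod(S_g)/\gamma_s\CI$ be the subgroup of elements fixing $B$
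pointwise. For $x\in\CN_g$ the map $x-1:A\to B$ is given by a symmetric matrix
$W(x)$, which presents $H_1(M(x))$. We need the following standard properties.

\begin{itemize}
\item $W$ is a homomorphism onto the additive group of symmetric integer matrices.
Its kernel is $\mathcal T=\CI/\gamma_s\CI$.
\item A framed pure braid is a mapping class of $D_g\times1$, and so gives an
element $x\in\CN_g$. Then $M(x)$ is the result of surgery on the closure of the
braid. For a suitable choice of sign in the basis of $A$, the linking matrix is
$W(x)$.
\item Boundary connected sum gives homomorphisms
$\oplus:\CN_g\times\CN_{g'}\to\CN_{g+g'}$, with $M(x\oplus y)=M(x)\#M(y)$ and
$W(x\oplus y)=W(x)\oplus W(y)$.
\item Let $\mathcal H$ be the group of mapping classes which extend over $V$ and
preserve $B$. Its action on $B$ is a surjection $h\mapsto\bar h$ onto $GL_g(\Z)$
\cite{Gri}. It normalises $\CN_g$, and
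\[
M(hxh^{-1})=M(x),\qquad W(hxh^{-1})=\bar h\,W(x)\,\bar h^T .
\]
\end{itemize}

\begin{lemma}\label{slides}
Let $g\geq3$, and let $x,x'\in\CN_g$ satisfy $x^{-1}x'\in\CN_g^{\ell^{r+2b}}$.
Suppose that $W(x')=uW(x)u^T$ for some $u\in GL_g(\Z)$ with
$u\equiv1\pmod{\ell^{r+3b}}$. Then $M(x)\approx M(x')$.
\end{lemma}

\begin{proof}
Write $\CN=\CN_g$. Choose $h_0\in\mathcal H$ so that $\bar h_0$ is an elementary
matrix. Then $(h_0-1)^2=0$ on $H=H_1(S_g)$, so the group $G$ generated by $\CN$
and $h_0$ stabilises the chain
\[
H\supset B+(h_0-1)H\supset B\supset(h_0-1)B\supset0 .
\]
By Lemma \ref{unipotent}, $\gamma_mG=1$.

First suppose that $u=1$, so that $x^{-1}x'\in\mathcal T$. Put $Q=\ell^{r+b}$.
Commutators in $\CN$ lie in $\mathcal T$, so by Lemma \ref{powers}(1) the
$Q\ell^b$th power map is an endomorphism of $\CN/\mathcal T^Q$. Hence $x^{-1}x'$
equals $z^{Q\ell^b}$ modulo $\mathcal T^Q$, for some $z\in\CN$. Applying $W$ shows
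that $z\in\mathcal T$. Thus $x^{-1}x'\in\mathcal T^Q$. For $y\in\CN$ and
$\tau\in\mathcal T$ we have
\[
M(y\tau^Q)-M(y)=\sum_{i\geq1}\binom Qi M\bigl(y(\tau-1)^i\bigr).
\]
Here $M(y(\tau-1)^i)\in\CF_i$ by (A2), and $\ell^r$ divides $\binom Qi$ for
$0<i<s$. So $M(y\tau^Q)\approx M(y)$, and therefore $M(x')\approx M(x)$.

In general, $\det u=1$. By Mennicke's theorem \cite{Men}, the congruence subgroup
of level $N$ in $SL_g(\Z)$, for $g\geq3$, is the normal closure of the $N$th power
of an elementary matrix. So $u=\bar h$, where $h$ is a product of conjugates in
$\mathcal H$ of $h_0^{\pm\ell^{r+3b}}$. By Lemma \ref{powers}(1), applied to
$G/\CN^{\ell^{r+2b}}$, the element $h_0^{\ell^{r+3b}}$ acts trivially on
$\CN/\CN^{\ell^{r+2b}}$. Hence so does $h$. The first case now applies to
$hxh^{-1}$ and $x'$.
\end{proof}

\subsection{Proof of Lemma \ref{framing}}

Put $q=\ell^{r+20s}$. Call $(x,x')$ a \emph{pair} if $x,x'\in\CN_g$,
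$x^{-1}x'\in\CN_g^q$, and $\det W(x)$ is prime to $\ell$. Then
$W(x)\equiv W(x')\pmod q$. A sum of pairs is a pair. Call a pair $(y,y')$
\emph{harmless} if $M(y)$ and $M(y')$ are the same integral homology sphere. Since
homology spheres are invertible, adding a harmless pair to $(x,x')$ does not
affect whether $M(x)\approx M(x')$.

\medskip\noindent\emph{Step 1: making $J$ a closed pure braid.}
Write $J$ as a closed braid. If it is not pure, some component crosses itself.
Smooth that crossing. The component splits into $J_1$ and $J_2$, and is their sum
along a half-twisted band. Add a $0$-framed unknot $\mu$ bounding a disc which
contains the core of the band and is transverse to the band. Sliding $J_1$ over
$J_2$ and cancelling $J_2\cup\mu$ restores the original link, and these moves
preserve the signature. We can choose framings which restore $f$, and obtain $f'$
by changing the framing of $J_1$ by a multiple of $q$.

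Seen along the strands, $\mu$ is a figure eight around two of them. It can be made
monotone except for one vertical segment in front of the braid. Throwing that
segment over the axis makes $\mu$ one new strand. There are now two more
components and one more strand, so after finitely many steps the braid is pure.

The two framings now differ by $q$th powers of the twists $T_{b_i}$. So they give
a pair $(x,x')$, and we must prove that $M(x)\approx M(x')$. We write $W$ and $W'$
for the matrices of the pair under consideration.

\medskip\noindent\emph{Step 2: making the signatures equal.}
The determinants of $W$ and $W'$ have the same absolute value, are prime to
$\ell$, and are congruent modulo $q$. So they are equal, and
$\delta=\sigma(W')-\sigma(W)$ is divisible by $4$. Put $\kappa=2$ if $\ell$ is odd
and $\kappa=4$ if $\ell=2$. Then $N=|\delta|/2\kappa$ is an integer divisible by
$\ell^{r+s-1}$.

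There is a matrix $u\in SL_\kappa(\Z_\ell)$ with $uu^T=-1$. For odd $\ell$, take
$\left(\begin{smallmatrix}\alpha&\beta\\ \beta&-\alpha\end{smallmatrix}\right)$
with $\alpha^2+\beta^2=-1$. For $\ell=2$, take multiplication by the quaternion
$\sqrt{-7}+2i+j+k$. Since $SL_\kappa(\Z)\to SL_\kappa(\Z/q)$ is onto, we may
replace $u$ by a matrix in $SL_\kappa(\Z)$ with $uu^T\equiv-1\pmod q$.

Let $y\in\CN_\kappa$ be the $(-1)$-framed trivial braid, and choose $z$ so that
$y'=yz^q$ has $W(y')=uu^T$. Then $M(y)=S^3$, the manifold $M(y')$ is a homology
sphere, and the signatures differ by $2\kappa$. Adding $N$ copies of $(y,y')$ or
of $(y',y)$ to our pair makes $\delta=0$. By (\ref{sum}) it does not change the
classes of $M(x)$ and $M(x')$ modulo $\approx$.

Now $W$ and $W'$ have the same rank and signature and present isomorphic linking
forms. Non-singular integer forms presenting isomorphic linking forms become
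isometric after adding summands $\langle\pm1\rangle$ \cite{KP,Dur}. Here the
numbers of summands of each sign must agree on the two sides. So, after adding a
harmless pair of trivial braids, we may assume that $W$ is indefinite of rank at
least $3$ and that
\[
W'=u_0Wu_0^T\qquad\text{for some }u_0\in GL_g(\Z).
\]

\medskip\noindent\emph{Step 3: an $\ell$-adic isometry.}
Define $\eta=(W'W^{-1})^{1/2}\in GL_g(\Z_\ell)$ by the binomial series. Then
$\eta\equiv1\pmod{q/\ell}$. Also $\eta W=W\eta^T$, because $W'W^{-1}$ satisfies
the same equation. Hence $\eta W\eta^T=W'$, and
\[
\phi=u_0^{-1}\eta
\]
is an isometry of $W$ over $\Z_\ell$. Let
$\nu(\phi)\in\{\pm1\}\times\Q_\ell^*/\Q_\ell^{*2}$ consist of its determinant and
its spinor norm. Thus $\nu$ is a homomorphism to a group of exponent $2$, and it
sends the reflection in a vector $v$ to $(-1,vWv^T)$. It is multiplicative under
sums of triples $(x,x',u_0)$.

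\medskip\noindent\emph{Step 4: making $\nu(\phi)$ trivial.}
The element $\nu(\phi)$ is a product of elements $(-1,a)$, where $a$ is an integer
prime to $\ell$ or $a=\ell=2$. For $\ell=2$ these generate the whole group. For
odd $\ell$, the spinor norms of a unimodular lattice are classes of units
\cite[92:5]{OM}. We realise each $(-1,a)$ by a harmless pair.

For $a=2$, let $y=y'$ be the $(+1)$-framed trivial braid on two strands, and let
$u_0$ exchange the two basis vectors. This is the reflection in a vector of square
$2$.

For $a$ prime to $\ell$, choose $d$ with $q\mid d$ and $d\equiv1\pmod a$. The
matrix
\[
E=\begin{pmatrix}a&d\\ d&(d^2-1)/a\end{pmatrix}
\]
is unimodular. Write $E=W(y)$ with $y=(y_1\oplus y_2)z^d$, where $y_1\in\CN_1$ is
a power of $T_{b_1}$, $y_2\in\CN_1$, and
$W(z)=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Let
$h\in\mathcal H$ be the half-turn of the first handle. It commutes with
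$y_1\oplus y_2$, and $\bar h=\operatorname{diag}(-1,1)$. Put $y'=hyh^{-1}$ and
$u_0=\bar h$. Since $q\mid d$, we see that $(y,y')$ is a pair, and it is harmless.

Its isometry $\phi$ is congruent to $u_0$ modulo $q/\ell$. So is the reflection
$\rho$ of $E$ in the first basis vector. Thus $\phi\rho^{-1}$ is an isometry
congruent to $1$ modulo $q/\ell$. Its binomial square root is again an isometry,
so $\nu(\phi\rho^{-1})$ is trivial. Hence $\nu(\phi)=\nu(\rho)=(-1,a)$.

By adding such pairs, we may assume that $\nu(\phi)$ is trivial for our pair
$(x,x')$.

\medskip\noindent\emph{Step 5: strong approximation.}
The form $W$ is indefinite of rank at least $3$, and $\phi$ has determinant $1$
and trivial spinor norm. The strong approximation theorem \cite[104:4]{OM}
therefore gives an isometry $\phi_0\in GL_g(\Z)$ of $W$ with
$\phi_0\equiv\phi\pmod q$. Put $u=u_0\phi_0$. Then $uWu^T=W'$ and
$u\equiv\eta\equiv1\pmod{q/\ell}$. Since $\ell^{r+3b}$ divides $q/\ell$, Lemma
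\ref{slides} gives $M(x)\approx M(x')$. \qed

\section{Part 2: Comparison with Vassiliev theory}

Let $\CA$ be the completed $\Q$-algebra of trivalent graphs modulo the AS and IHX
relations, and let $\CA^{(\ell)}$ be the $\Z_{(\ell)}$-span of the graphs. Let
$\hat Z(M)=1+\frac12\lambda(M)\Theta+\cdots\in\CA$ be the LMO invariant of a
rational homology sphere, normalised to be multiplicative under connected sum.
When $\Sigma^p_K$ is a rational homology sphere, put
\[
z_p(K)=\log\hat Z(\Sigma^p_K)-\frac{\sigma_p(K)}{16}\,\Theta .
\]

\begin{theorem}\label{lmo}
For each $s$ there is a constant $c(s)$ with the following property. If
$p=\ell^k$, and $K$ and $K'$ are $n$-equivalent with $n\geq\varphi(p)(r+c(s))$,
then the terms of $z_p(K')-z_p(K)$ with fewer than $s$ vertices lie in
$\ell^r\CA^{(\ell)}$.
\end{theorem}

The next statement contains Corollary \ref{casson} as the case $v(\Theta)=2$.

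\begin{corollary}\label{vassiliev}
Let $p=\ell^k$. Let $v$ be a linear functional on the part of $\CA$ with $2d$
vertices which is integer valued on graphs and is non-zero on some connected
graph. Then $K\mapsto v(z_p(K))\in\Q/\ell^r\Z_{(\ell)}$ is a Vassiliev invariant
of knots in $S^3$, of order $\varphi(p)r+O(1)$ as $r\to\infty$.
\end{corollary}

Now fix $d\geq1$ and a knot $K\subset S^3$ such that $\Sigma^p_K$ is a rational
homology sphere. Kricker's realisation theorem provides, for each $n\geq1$, a
positive integer $\alpha$ with this property: for every integer combination
$\Gamma$ of connected graphs with $2d$ vertices, some knot $K'$ which is
$n$-equivalent to $K$ satisfies
\[
\hat Z(\Sigma^p_{K'})-\hat Z(\Sigma^p_K)=p\,\alpha\,\Gamma+\text{higher terms}.
\]
He asked whether one can always take $\alpha=1$ \cite[Section 4]{Kr}. Let
$\alpha_n$ be the least possible value.

\begin{theorem}\label{realise}
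If $p$ is not a prime power, then $\alpha_n=1$ for all $n$. If $p=\ell^k$ and
$d\geq2$, then
\[
\ell^{\,n/\varphi(p)-c}\leq\alpha_n\leq\ell^{\,n/\varphi(p)},
\]
where $c$ depends only on $p$ and $d$.
\end{theorem}

When $p$ is a prime power and $d=1$, the upper bound still holds. Our lower bound
applies in that case only if $K'$ is also required to have the total signature of
$K$.

\subsection{Framings and the LMO invariant}

\begin{lemma}\label{polynomial}
For each $s$ there is a positive integer $N(s)$ with the following property. For
every link $J\subset S^3$ there is a linear combination $P_J$ of graphs, whose
coefficients are integer polynomials, such that
\[
\log\hat Z(S^3_{J,f})=\frac{\sigma(J,f)}{16}\,\Theta+\frac{P_J(f,W^{-1})}{N(s)}
\]
modulo graphs with at least $s$ vertices, for all framings $f$ with non-singular
linking matrix $W$.
\end{lemma}

\begin{proof}
We use the \AA rhus integral \cite{BGRT}. Cut the components of $J$ open, take the
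normalised Kontsevich integral, and apply the inverse of the symmetrisation map.
Discard the diagrams containing a strut. Let $I(f)$ be the result of gluing the
legs of the remaining diagrams in pairs, in all ways, with weights $-(W^{-1})_{ij}$.
Then $\hat Z=c_+^{-\sigma_+}c_-^{-\sigma_-}I(f)$, where $\sigma_\pm$ count the
positive and negative eigenvalues of $W$. The constants $c_\pm$ are universal, and
$c_+/c_-=e^{-\Theta/8}$ \cite[Section 2.3]{GK}. Hence
\[
\log\hat Z=\frac{\sigma(J,f)}{16}\,\Theta+\log I(f)-\frac{|J|}2\log(c_+c_-).
\]

A strutless diagram with fewer than $s$ trivalent vertices has Vassiliev degree
less than $2s$. In these degrees the Kontsevich integral has denominators bounded
independently of $J$, as in \cite{Le}. Indeed, using a rational associator, choose
$N_0$ so that for $i<2s$ the degree $i$ part of each of the finitely many
elementary values is $N_0^{-i}$ times an integer combination of diagrams. This
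property is preserved by cabling, juxtaposition and composition.

The framings enter through the exponentials of $f_i/2$ times a chord. In degrees
less than $2s$ these are polynomials in $f_i$ with bounded denominators. The
inverse of symmetrisation also has bounded denominators in these degrees, since a
diagram of degree $i$ meets at most $2i$ components. Gluing is an integer
polynomial in the entries of $W^{-1}$, and the truncated logarithm has bounded
denominators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lmo}]
Apply Lemma \ref{lifting} with $R=r+\ord N(s)$. The two linking matrices are
invertible over $\Z_{(\ell)}$ and congruent modulo $\ell^R$, so their inverses are
congruent modulo $\ell^R$. By (A3), $Y_s$-equivalence does not affect the terms of
$\hat Z$ with fewer than $s$ vertices. Lemma \ref{polynomial} now gives the
theorem, with $c(s)=150s+\log_2N(s)$.
\end{proof}

\subsection{Examples from Kricker's calculus}

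For $j\geq0$, let $a_j$ be the constant coefficient of $(1-t)^j$ in
$\Z[t]/(t^p-1)$. Note that $a_j=1$ for $j<p$.

Let $\Gamma$ be a connected trivalent graph with $2d$ vertices, and let
$e_0,\dots,e_d$ be the edges outside a spanning tree. Place a graph Y-link of
shape $\Gamma$ in a ball away from $K$, and join $e_i$ to $K$ by $j_i$ coherently
oriented legs, where $\sum j_i>0$. The result $L$ is complete, of surplus $2d$ and
degree $d+\sum j_i$. In the calculus of \cite[Sections 2 and 4.1]{Kr}, each leg
contributes a factor $1-t$ on its edge. A legless graph contributes $p\Gamma$ if
all its loops link $K$ a multiple of $p$ times, and nothing otherwise. So, when
$\Sigma^p_K$ is a rational homology sphere,
\begin{equation}\label{calculus}
\hat Z(\Sigma^p_{K^L})-\hat Z(\Sigma^p_K)
=\pm\,p\,a_{j_0}\cdots a_{j_d}\,\Gamma+\text{higher terms},
\end{equation}
and either sign can be obtained.

\begin{lemma}\label{gcd}
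For $n\geq1$ let $g_n=\gcd\{a_j:j\geq n\}$. A prime $\ell$ divides $g_n$ only if
$p$ is a power of $\ell$. In that case $\ord g_n\leq n/\varphi(p)$.
\end{lemma}

\begin{proof}
The elements $(1-t)^j$ with $j\geq n$ span the ideal generated by $(1-t)^n$. This
ideal is stable under multiplication by $t$, so $g_n$ divides every coefficient of
$(1-t)^n$ in $\Z[t]/(t^p-1)$. If $\ell\mid g_n$, then $t^p-1$ divides $(1-t)^n$
over $\Z/\ell$, which forces $p$ to be a power of $\ell$. Substituting a primitive
$p$th root of unity for $t$ then gives the inequality.
\end{proof}

Let $\Gamma_d$ be obtained from $\Theta$ by replacing a vertex with a triangle,
$d-1$ times over. The $\mathfrak{sl}_2$ weight system takes the value $\pm12$ on
$\Theta$, and each triangle doubles its absolute value. So its value on $\Gamma_d$
is $\pm6\cdot2^d$. In particular $\Gamma_d\neq0$.

\subsection{Proof of Theorem \ref{realise} and Corollary \ref{vassiliev}}

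Use (\ref{calculus}) with $j_0\geq n$ and the other $j_i$ equal to zero. Each such
move is an $n$-equivalence and preserves the S-equivalence class. Under repeated
moves the leading terms add. So $\alpha=g_n$ is possible. By Lemma \ref{gcd}, this
gives $\alpha_n=1$ if $p$ is not a prime power, and
$\alpha_n\leq\ell^{n/\varphi(p)}$ if $p=\ell^k$.

For the lower bound, let $K'$ realise $\Gamma=\Gamma_d$ with $d\geq2$. The part of
$z_p(K')-z_p(K)$ with $2d$ vertices is $p\,\alpha_n\Gamma_d$, since the signature
term has only two vertices. By Theorem \ref{lmo} it lies in $\ell^r\CA^{(\ell)}$
for every positive integer $r\leq n/\varphi(p)-c(2d+1)$. The part of
$\CA^{(\ell)}$ with $2d$ vertices is finitely generated, and $\Gamma_d\neq0$. So
$\ord\alpha_n\geq n/\varphi(p)-c$. This proves the theorem.

The invariant in the corollary is additive under connected sum. By Theorem
\ref{lmo} it is constant on $n$-equivalence classes once
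$n\geq\varphi(p)(r+c(2d+1))$. By (A4) it is then a Vassiliev invariant of order at
most $n$. Conversely, choose a connected graph $\Gamma$ with $v(\Gamma)\neq0$. The
construction above gives a knot $K'$, $n$-equivalent to the unknot, with
$v(z_p(K'))=p\,g_nv(\Gamma)$. This is non-zero modulo $\ell^r$ when
$n/\varphi(p)+k+\ord v(\Gamma)<r$, and for such $n$ the order exceeds $n$. \qed

\subsection{Proof of Theorem \ref{sharp}}

(1) The group $\CM/\CF_1$ is free on the isomorphism classes of linking forms
(A1), so the two linking forms agree. Extend $\lambda$ by zero on manifolds that
are not $\Z/\ell$-homology spheres. It vanishes on $\CF_3$ by (A3). By Lemma
\ref{polynomial}, its values lie in $(8N(3))^{-1}\Z_{(\ell)}$. So the valuation of
$\lambda(\Sigma^p_{K'})-\lambda(\Sigma^p_K)$ is at least $r$ minus an absolute
constant. By Theorem \ref{lmo}, the same is true of the change in
$\lambda-\sigma_p/8$. Subtracting gives the claim.

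(2) We use the coefficients $\lambda_d$ of the Ohtsuki series of an integral
homology sphere. They are integers \cite{Hab2}. The series is obtained from
$\hat Z$ through the $\mathfrak{sl}_2$ weight system \cite{Oht}. So $\lambda_d$,
extended by zero to other manifolds, vanishes on $\CF_{2d+1}$, and
$\lambda_d=\pm6\cdot2^da$ whenever $\hat Z=1+a\Gamma_d+$ higher terms.

Put $d=\lfloor(s-1)/2\rfloor$, $\epsilon=\ord2$, and
$n_0=\varphi(p)(r-k-2-\epsilon d)$, which is positive. By Lemma \ref{gcd} there is
$j_0\geq n_0$ with $\ord a_{j_0}\leq n_0/\varphi(p)$. Apply (\ref{calculus}) to
the unknot, with $\Gamma=\Gamma_d$ and $j_1=\dots=j_d=p-1$, and call the resulting
knot $K'$. It is S-equivalent to the unknot, so its cover is an integral homology
sphere, and
\[
\ord\lambda_d(\Sigma^p_{K'})=\ord\bigl(6\cdot2^dp\,a_{j_0}\bigr)
\leq1+\epsilon d+k+\frac{n_0}{\varphi(p)}=r-1 .
\]
Hence $\Sigma^p_{K'}-S^3\notin\CF_s+\ell^r\CM$. The graph Y-link has degree
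$dp+j_0$, so $K'$ is $n$-equivalent to the unknot for $n=dp+n_0-1$. Finally
$p-\epsilon\varphi(p)\geq\varphi(p)$, which gives
\[
n\geq\varphi(p)(r-k-3+d)\geq\varphi(p)\Bigl(r+\frac s2-k-4\Bigr).
\]

(3) By Lemma \ref{gcd} there is $j_0\geq n$ with $\ell\nmid a_{j_0}$. Apply
(\ref{calculus}) to the unknot, with $\Gamma=\Theta$ and $j_1=0$. The cover of the
resulting knot has Casson invariant $\pm2p\,a_{j_0}$, which is not divisible by
$\ell^r$. Casson's invariant, extended by zero, is integer valued and vanishes on
$\CF_3$. \qed

\appendix
\section{Facts quoted from the Goussarov--Habiro theory}

The subgroup $\CF_s$ is spanned by the alternating sums, over all sublinks, of the
surgeries on an $s$-component Y-link. An invariant has degree less than $s$ if it
vanishes on $\CF_s$. One has $\CF_i\#\CF_j\subset\CF_{i+j}$.

\medskip\noindent\textbf{(A1)}
Two closed three-manifolds are related by Y-surgeries if and only if there is an
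isomorphism of their first homology groups preserving the linking form \cite{Mat}.
The group $\CM$ and each $\CF_s$ split as direct sums over these equivalence
classes. Each summand of $\CM/\CF_s$ is finitely generated \cite{Hab,GGP}; see
also \cite[Appendix A]{Kr}.

\medskip\noindent\textbf{(A2)}
Let $S$ be a compact surface with one boundary component in a three-manifold.
Cutting along $S$ and regluing by an element of $\CI(S)$ is the same as surgery on
a Y-link in a collar of $S$. It preserves the linking matrix of any framed link
disjoint from $S$. Regluing sends the $i$th power of the augmentation ideal of
$\Z\CI(S)$ into $\CF_i$. Regluings by elements of $\gamma_s\CI(S)$ generate
$Y_s$-equivalence, and $Y_s$-equivalent manifolds differ by an element of $\CF_s$
\cite{Hab,HM}.

\medskip\noindent\textbf{(A3)}
On rational homology spheres, the part of $\hat Z$ with $i$ vertices vanishes on
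$\CF_{i+1}$ \cite{Hab,GR}.

\medskip\noindent\textbf{(A4)}
Two knots in a three-manifold are $C_{n+1}$-equivalent if and only if they are
related by insertions of elements of $\gamma_{n+1}P_h$ into trivial braids in
embedded cylinders \cite[Section 5]{Hab}; see also \cite{Sta}. Surgery on a
connected graph Y-link of degree at least $n+1$ with at least one leg is a
$C_{n+1}$-equivalence. Knots in $S^3$ are $C_{n+1}$-equivalent if and only if
their Vassiliev invariants of order at most $n$, with values in all abelian
groups, agree. An additive invariant of knots in $S^3$ which is constant on
$C_{n+1}$-classes has order at most $n$ \cite[Section 6]{Hab}.

\medskip\noindent\textbf{(A5)}
Surgery on a complete graph Y-link of surplus at least $2$ can be performed as
surgery on a Y-link disjoint from a Seifert surface \cite[Section 2.2]{Kr}. It
therefore preserves the S-equivalence class \cite{GR}, and with it $\sigma_p$ and
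the linking form of $\Sigma^p_K$.

\end{document}
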